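\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mB}{\mathsf{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Diffusion Limit of Poisson Limit-Order Books\\ with General Arrival Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
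\maketitle

\begin{abstract}
Almost, Lehoczky, Shreve and Yu obtained the diffusion limit of a Poisson limit-order book whose limit orders arrive within two ticks of the opposite quote, for a three-parameter family of rates. We let limit orders arrive at all distances, at any rates that are positive at the first two, and we let cancellation begin at any distance from the best quotes. For each such model, exactly one pair of market-order rates gives the window of queues around the spread a nondegenerate diffusion limit. This pair is read off from a Perron--Frobenius eigenvector. For these rates, and for their perturbations of order $n^{-1/2}$, we prove convergence of the whole book and of the price for all time. The coefficients of the limit are explicit.
\end{abstract}

\section{Introduction and Main Results}\label{S1}

This paper concerns a limit-order book on the price ticks $\Z$, fed by Poisson streams of unit orders. In the $n$-th model, $Q^n_i(t)$ counts the orders resting at tick $i$, with a plus sign for buy orders and a minus sign for sell orders. The bid is the last tick with $Q^n_i>0$ and the ask is the first with $Q^n_i<0$. For each $k\ge0$, buy orders arrive $k$ ticks below the ask at rate $\lambda^n_k$ and add one to the queue there. Sell orders arrive $k$ ticks above the bid at rate $\mu^n_k$ and subtract one. The case $k=0$ describes market orders.

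A buy order $k$ ticks below the bid is cancelled at rate $\theta_b(k)/\sqrt n$, and a sell order $k$ ticks above the ask at rate $\theta_s(k)/\sqrt n$. These rates are zero for $k<d$ and positive for $k\ge d$, where $d\ge1$ is a fixed integer. The arrival rates converge at speed $n^{-1/2}$ to limits $\lambda_k,\mu_k$. We study
\[
\Qh^n_i(t):=n^{-1/2}Q^n_i(nt),
\]
and from now on time is measured on this scale.

Initially there are buy orders at tick $0$, sell orders at tick $d+1$, and asymptotically nothing in between. The ticks $0,\dots,d+1$ form the \emph{window}. In the terminology of \cite{ALSY}, its two end queues are \emph{bracketing} and the others are \emph{interior}. A \emph{renewal} occurs when a bracketing queue empties. The window then moves one tick down if this was the buy queue, and one tick up if it was the sell queue. We write $S^n_1,S^n_2,\dots$ for the renewal times, and we call the left end $\Pi^n(t)$ of the window the \emph{price}.

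Almost, Lehoczky, Shreve and Yu \cite{ALSY}, building on the dissertations of Almost and Yu, treat $d=2$ with constant cancellation rates and no arrivals beyond two ticks. Their arrival rates do not depend on $n$ and satisfy
\begin{equation}\label{old}
a\lambda_0=b\mu_0,\qquad
\frac{\lambda_1}{\lambda_0}=a-1,\qquad
\frac{\mu_1}{\mu_0}=b-1,\qquad
\frac{\lambda_2}{\lambda_0}=\frac{\mu_2}{\mu_0}=a+b-ab>0
\end{equation}
for some $a,b>1$. They prove that the four queues in the window converge up to the first renewal, identify the state at that time, and explain how to restart from it.

We replace (\ref{old}) by a condition that is necessary and sufficient, for every $d$ and every arrival profile. Call the rates \emph{balanced} if there are probability vectors $p$ and $q$ on $\{0,\dots,d-1\}$ such that
\begin{equation}\label{bal}
\mu_0p_i=\sum_{j=0}^{d-1-i}\lambda_{d-i-j}\,q_j,\qquad
\lambda_0q_j=\sum_{i=0}^{d-1-j}\mu_{d-i-j}\,p_i,\qquad 0\le i,j\le d-1 .
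\end{equation}
To interpret this, place a long buy queue and a long sell queue $d$ ticks apart. Let $p_i$ be the fraction of time the bid is $i$ ticks above the first, and $q_j$ the fraction of time the ask is $j$ ticks below the second. Then (\ref{bal}) says that executions match arrivals at these two queues and between them. Whatever the limit-order rates, exactly one pair $(\lambda_0,\mu_0)$ is balanced (Lemma \ref{perron}).

Balanced rates determine numbers $u,v>0$, a vector $\nu\in\R^2$, a positive definite matrix $\Sigma$, and sequences $(\kappa^L_k)_{k\ge1}$, $(\kappa^R_k)_{k\ge1}$, through formulas (\ref{uv})--(\ref{kappa}). The limit is built from these as follows. Let $(\xi,\eta)$ be a planar Brownian motion started at the origin, with drift $\nu$ and covariance matrix $\Sigma$, and let
\begin{equation}\label{sde}
\dd G=u\,\ind_{\{G>0\}}\,\dd\xi-v\,\ind_{\{G\le0\}}\,\dd\eta,\qquad G(0)=0 .
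\end{equation}
This equation has a weak solution, and the law of $(G,\xi,\eta)$ is unique (Lemma \ref{cycle}). Let $g(t)$ be the last zero of $G$ in $[0,t]$. Put
\begin{equation}\label{limit}
\begin{aligned}
&x_1=G^+/u,\qquad y_1=G^-/v,\qquad x_i=y_i=0\quad(i\ge2),\\
&(x_0,x_{-1},x_{-2},\dots)=
\begin{cases}
(\kappa^L_1+\xi-\xi\circ g,\ \kappa^L_1,\ \kappa^L_2,\dots)&\text{if }G<0,\\
(\kappa^L_1,\ \kappa^L_2,\ \kappa^L_3,\dots)&\text{if }G\ge0,
\end{cases}\\
&(y_0,y_{-1},y_{-2},\dots)=
\begin{cases}
(\kappa^R_1+\eta-\eta\circ g,\ \kappa^R_1,\ \kappa^R_2,\dots)&\text{if }G>0,\\
(\kappa^R_1,\ \kappa^R_2,\ \kappa^R_3,\dots)&\text{if }G\le0.
\end{cases}
\end{aligned}
\end{equation}
A \emph{cycle} is the book $Z_i:=x_i-y_{d+1-i}$, $i\in\Z$, run until
\[
S:=\inf\{t\ge0:x_0(t)\wedge y_0(t)\le0\}.
\]
Thus, when $G\ne0$, the best nonempty queues are $d$ ticks apart, their sizes move like $(\xi,\eta)$, and the queues behind them have a fixed profile. If $S<\infty$, set $\Delta=-1$ or $\Delta=1$ according as $x_0$ or $y_0$ has vanished. Then move the window by $\Delta$ and begin an independent cycle. Repeating this defines a book $Q^*$ and a price $\Pi^*$ for all time.

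Assumptions \ref{rates} and \ref{init}, which make the description of the model precise, are in force in both of the following theorems.

\begin{theorem}\label{main}
Suppose the rates are balanced.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{window}
\Big(S^n_1,\big(\Qh^n_i(\cdot\wedge S^n_1)\big)_{i=0}^{d+1}\Big)\Longrightarrow
\Big(S,\big(Z_i(\cdot\wedge S)\big)_{i=0}^{d+1}\Big),
\end{equation}
where the time lies in $[0,\infty]$, the interior queues in $(D[0,\infty),J_1)$, and the bracketing queues in $(D[0-,\infty),M_1)$.
\item[(ii)] We have $(\Pi^n,\Qh^n)\Longrightarrow(\Pi^*,Q^*)$ in $(D[0,\infty),J_1)\times L^1_{\rm loc}[0,\infty)^{\Z}$. The finite-dimensional distributions at positive times also converge.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{converse}
Suppose the rates are not balanced. In any subsequential limit of the left-hand side of (\ref{window}), and at all times $t\ge0$ before the limiting renewal time, the interior queues are zero and the bracketing queues are nonrandom constants.
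\end{theorem}

The $L^1_{\rm loc}$ topology in (ii) cannot in general be replaced by a Skorohod topology, because the limits of the queues outside the window need not be c\`adl\`ag. This was already observed in \cite{ALSY}. Theorem \ref{converse} is the converse of (i); it does not describe an unbalanced book after the first renewal or on other scales. When $\nu=0$ we also obtain elementary formulas for the law of $\Delta$, the mean of $S$, and the long-run behavior of the price (Theorem \ref{stats}).

The arrival rule is that of Cont, Stoikov and Talreja \cite{CST}. Cont and de Larrard \cite{CL} obtained a Brownian motion in the quadrant for a model of the two best queues alone, in which the queue sizes after a price change are prescribed. The plan of our proof comes from \cite{ALSY}: find a martingale coordinate for the interior queues, crush the other coordinates, and treat the bracketing queues in the $M_1$ topology. To carry it out in general we use the fact that the net flow at a tick is a function of the bid plus a function of the ask. In the Stigler--Luckock model, where orders arrive at absolute prices, this structure underlies Luckock's equation \cite{Luckock}, the fluid analysis of Kelly and Yudovina \cite{KY}, and the linear functionals of Swart \cite{Swart}. Here it yields a martingale whose weights are the partial sums of $p$ and $q$. The same martingale shows that every configuration with spread below $d$ drains, so no separate stability hypothesis is needed. The crushing argument uses short fluid-scale time intervals, as in Bramson \cite{Bramson}.

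\section{Section-by-section summary}

Section \ref{S3} fixes notation, solves the balance equations, and defines the coefficients of the limit. Sections \ref{S4} and \ref{S5} study a modified book whose window never moves, first the interior queues and then all the others. Section \ref{S6} returns to the true book and proves Theorem \ref{main}. Theorem \ref{converse} is proved in Section \ref{S7}, and Section \ref{S8} computes statistics of the limit. The properties of (\ref{sde}) that we need are collected in Appendix \ref{SA}.

\section{Notation and Assumption}\label{S3}

As in \cite{ALSY}, $D[0-,\infty)$ consists of the c\`adl\`ag paths on $[-1,\infty)$ that are constant on $[-1,0)$. A prelimit path is extended to $[-1,0)$ by its initial value, and a limit path by the limit of those initial values. By \cite[Theorem~12.5.1]{Whitt}, $z^n\to z$ in the $M_1$ topology if and only if $z^n\to z$ pointwise on a dense set containing $-1$ and, for every $T$,
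\begin{equation}\label{M1}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}
\sup_{t_1\le t_2\le t_3\le T\wedge(t_1+\delta)}
\dist\big(z^n(t_2),[z^n(t_1),z^n(t_3)]\big)=0 .
\end{equation}
Here $[\cdot,\cdot]$ is the segment joining two points. If $z^n\to z$ in this sense and $z$ is continuous at $t$, then $\inf_{[-1,t]}z^n\to\inf_{[-1,t]}z$, and $z^n(t_n)\to z(t)$ whenever $t_n\to t$.

We write $\osc(z;[s,t])$ for the oscillation of $z$ on $[s,t]$. A sequence of processes is \emph{$C$-tight} if it is $J_1$-tight and its limit points are continuous. Square-integrable martingales that start at zero and have jumps $O(n^{-1/2})$ are $C$-tight if their predictable quadratic variations are \cite[VI.3.26 and VI.4.13]{JS}.

\begin{assumption}\label{rates}
For each $n$ the arrival rates are nonnegative and $\sum_k(\lambda^n_k+\mu^n_k)<\infty$. For each $k\ge0$,
\[
\sqrt n(\lambda^n_k-\lambda_k)\to\widetilde\lambda_k\in\R,\qquad
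\sqrt n(\mu^n_k-\mu_k)\to\widetilde\mu_k\in\R,
\]
and $\lambda_k,\mu_k>0$ for $k=0,1,2$. The numbers $\theta_b(k),\theta_s(k)$ are zero for $k<d$ and positive for $k\ge d$.
\end{assumption}

The limiting rates need not be summable. Define symmetric matrices, indexed by $0\le i,j\le d-1$, by
\[
\mA_{ij}:=\lambda_{d-i-j}\ind_{\{i+j<d\}},\qquad \mB_{ij}:=\mu_{d-i-j}\ind_{\{i+j<d\}} ,
\]
and define $\widetilde\mA,\widetilde\mB$ in the same way from $\widetilde\lambda,\widetilde\mu$. Then (\ref{bal}) reads $\mA q=\mu_0p$, $\mB p=\lambda_0q$.

\begin{lemma}\label{perron}
Given $(\lambda_k,\mu_k)_{k\ge1}$, exactly one pair $(\lambda_0,\mu_0)$ of positive numbers makes the rates balanced. For this pair, $p$ and $q$ are strictly positive, every real solution of (\ref{bal}) is a multiple of $(p,q)$, and each of the $2d$ equations in (\ref{bal}) follows from the others.
\end{lemma}

\begin{proof}
The nonnegative matrix $\left(\begin{smallmatrix}0&\mA\\ \mB&0\end{smallmatrix}\right)$ is irreducible, because the entries $\lambda_1,\lambda_2,\mu_1,\mu_2$ link consecutive coordinates of the list $p_{d-1},q_0,p_{d-2},q_1,\dots,p_0,q_{d-1}$ in both directions. Equations (\ref{bal}) say that $(\sqrt{\mu_0}\,p,\sqrt{\lambda_0}\,q)$ is an eigenvector with eigenvalue $\sqrt{\lambda_0\mu_0}$. By the Perron--Frobenius theorem there is, up to scale, one nonnegative eigenvector; it is strictly positive and its eigenvalue is simple. So $p$ and $q$ must be its two halves, normalized, and then $\mu_0=\sum_i(\mA q)_i$ and $\lambda_0=\sum_j(\mB p)_j$. These choices do solve (\ref{bal}).

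Finally, the symmetry of $\mA$ and $\mB$ gives, for all $p',q'\in\R^d$,
\[
\mu_0^{-1}\,q\cdot(\mA q'-\mu_0p')+\lambda_0^{-1}\,p\cdot(\mB p'-\lambda_0q')=0 .
\]
This is a linear relation among the $2d$ equations in which no coefficient is zero.
\end{proof}

For balanced rates, extend $p$ and $q$ by zero to all integer indices, and put $\bar p_k:=\sum_{i<k}p_i$ and $\bar q_k:=\sum_{j<k}q_j$. In the following definitions $i$ and $j$ range over $0,\dots,d-1$, and $k\ge1$:
\begin{gather}
u:=\frac{q_0}{\mu_0},\qquad v:=\frac{p_0}{\lambda_0},\qquad
e_i:=\frac1{\mu_0}\begin{pmatrix}\bar q_{i+1}/u\\-\bar q_i/v\end{pmatrix},\qquad
f_j:=\frac1{\lambda_0}\begin{pmatrix}-\bar p_j/u\\ \bar p_{j+1}/v\end{pmatrix},\label{uv}\\
\nu:=\sum_i(\widetilde\mA q-\widetilde\mu_0p)_i\,e_i+\sum_j(\widetilde\mB p-\widetilde\lambda_0q)_j\,f_j,\label{nu}\\
\Sigma:=2\mu_0\sum_ip_i\,e_ie_i^{\top}+2\lambda_0\sum_jq_j\,f_jf_j^{\top},\label{Sigma}\\
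\kappa^L_k:=\frac{\sum_j\lambda_{d+k-j}\,q_j}{\sum_i\theta_b(i+k)\,p_i},\qquad
\kappa^R_k:=\frac{\sum_i\mu_{d+k-i}\,p_i}{\sum_j\theta_s(j+k)\,q_j}.\label{kappa}
\end{gather}
Since $e_0,f_0$ is the standard basis, $\Sigma$ is positive definite. We write $\sigma_+^2:=\Sigma_{11}$ and $\sigma_-^2:=\Sigma_{22}$. The signs in (\ref{uv}) show that $\Sigma_{12}<0$ if $d\ge2$ and $\Sigma_{12}=0$ if $d=1$. Also $\kappa^L_1,\kappa^R_1>0$, because $\lambda_2,\mu_2>0$.

\begin{remark}
For $d=2$, write $p_0=1/a$ and $q_0=1/b$. Then (\ref{old}) is equivalent to balance together with the additional relation $u=v$. In that case our formulas give $\sigma_+^2=2(\lambda_0+b\lambda_1)$, $\Sigma_{12}=-2(\lambda_1+\mu_1)$ and, if $\lambda_3=0$, $\kappa^L_1=\lambda_2\mu_1/(\theta_b(2)\lambda_1)$, in agreement with \cite{ALSY}.

For an example with general $d$, take $\lambda_k=\mu_k=1$ for $1\le k\le d$. Then $p_i=q_i$ is proportional to $\cos\frac{(2i+1)\pi}{4d+2}$, and the balanced market-order rates are $\lambda_0=\mu_0=\big(2\sin\frac{\pi}{4d+2}\big)^{-1}$.
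\end{remark}

\section{Interior queues}\label{S4}

\subsection{Initial condition}

\begin{assumption}\label{init}
Each initial book is nonrandom, holds finitely many orders, and has its bid below its ask. For every $i$, $\Qh^n_i(0)$ has a finite limit. This limit is positive for $i=0$, zero for $1\le i\le d$, and negative for $i=d+1$.
\end{assumption}

Random initial books that converge in law to such a limit are covered by conditioning. Call a window \emph{bracketed} if it has buy orders at its left end and sell orders at its right end. If a renewal produces a window that is not bracketed, we declare that there are no further renewals. If one side of the book empties, we stop the book. Section \ref{S6} shows that the probability of either event before a fixed time tends to zero.

\subsection{Queue dynamics}\label{dynamics}

We count ticks inward from the two ends of the window. For $i,j\le d$, let $x^n_i$ be the scaled number of buy orders at tick $i$, and $y^n_j$ the scaled number of sell orders at tick $d+1-j$. With $\max\emptyset:=0$, set
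\[
I^n:=\max\{i\ge1:x^n_i>0\},\qquad J^n:=\max\{j\ge1:y^n_j>0\}.
\]
Before $S^n_1$, the bid is $I^n$, the ask is $d+1-J^n$, and $x^n_i$ takes steps of size $n^{-1/2}$
\[
\begin{array}{ll}
\text{upward}&\text{at rate }n\lambda^n_{d+1-i-J^n}\ind_{\{i+J^n\le d\}},\\[2pt]
\text{downward}&\text{at rate }n\mu^n_0\ind_{\{I^n=i\}},\\[2pt]
\text{toward zero}&\text{at rate }n\theta_b(I^n-i)|x^n_i|,\text{ if }i\le0 .
\end{array}
\]
Interior orders are never cancelled. The rates for $y^n_j$ are obtained by exchanging $(x,I,\lambda,\theta_b)$ with $(y,J,\mu,\theta_s)$. We use this symmetry freely.

The \emph{free system} follows these rules for all time, so that $x^n_0$ and $y^n_0$ may become negative. It agrees with the book up to and including time $S^n_1$, and it always satisfies $I^n+J^n\le d$. Through Section \ref{S5} we work with the free system.

Let $P^n_i(t)$ and $R^n_j(t)$ be the amounts of time in $[0,t]$ during which $I^n=i$ and $J^n=j$, respectively. For vectors $P,R$ indexed by $\{0,\dots,d\}$ and extended by zero to $\Z$, define the \emph{net flows}
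\[
\beta_i(P,R):=\sum_{j\le d-i}\lambda_{d+1-i-j}R_j-\mu_0P_i,\qquad
\alpha_j(P,R):=\sum_{i\le d-j}\mu_{d+1-i-j}P_i-\lambda_0R_j .
\]
Define $\beta^n_i,\alpha^n_j$ in the same way from $\lambda^n,\mu^n$, and $\widetilde\beta_i,\widetilde\alpha_j$ from $\widetilde\lambda,\widetilde\mu$. Let $M^n_i$ be the compensated sum of the steps of $x^n_i$ of the first two kinds, plus $\sqrt n(\beta^n_i-\beta_i)(P^n,R^n)$. Define $N^n_j$ likewise from $y^n_j$. For $1\le i,j\le d$,
\begin{equation}\label{int}
x^n_i=x^n_i(0)+\sqrt n\,\beta_i(P^n,R^n)+M^n_i,\qquad
y^n_j=y^n_j(0)+\sqrt n\,\alpha_j(P^n,R^n)+N^n_j .
\end{equation}
For $k\ge0$,
\begin{equation}\label{out}
x^n_{-k}=x^n_{-k}(0)+\sqrt n\,\beta_{-k}(P^n,R^n)+M^n_{-k}-\int_0^\cdot x^n_{-k}\,\dd K^n_k+C^n_k ,
\end{equation}
where $C^n_k$ is the compensated sum of the cancellation steps, and
\begin{equation}\label{KC}
K^n_k:=\sqrt n\sum_{i=0}^d\theta_b(i+k)P^n_i,\qquad
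\langle C^n_k\rangle=\int_0^\cdot\theta_b(I^n+k)\,|x^n_{-k}|\,\dd t .
\end{equation}

The occupation times are $1$-Lipschitz. For fixed $i$ and $j$, the drifts and predictable quadratic variations of $M^n_i$ and $N^n_j$ are Lipschitz uniformly in $n$. So $(M^n,N^n,P^n,R^n)$ is $C$-tight, coordinate by coordinate. Given any subsequence, we pass to a further subsequence and use the Skorohod representation theorem to arrange that
\begin{equation}\label{sub}
(M^n,N^n,P^n,R^n)\to(M,N,P,R)\quad\text{locally uniformly, almost surely.}
\end{equation}
The martingale parts have no common jumps, and at each time their fourth moments are bounded in $n$. Hence, in the filtration generated by the limit, the processes $M_i-\widetilde\beta_i(P,R)$ and $N_j-\widetilde\alpha_j(P,R)$ are orthogonal continuous martingales, with
\begin{equation}\label{qv}
\langle M_i\rangle=\beta_i(P,R)+2\mu_0P_i,\qquad
\langle N_j\rangle=\alpha_j(P,R)+2\lambda_0R_j .
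\end{equation}
Nothing in this subsection uses balance. From here through Section \ref{S6} the rates are balanced.

\subsection{Net flows}

In this subsection $P$ and $R$ denote arbitrary vectors in $\R^{d+1}$. Translation by $l$ ticks acts as follows: if $P'_i=P_{i-l}$ and $R'_j=R_{j+l}$ are still supported in $\{0,\dots,d\}$, then
\begin{equation}\label{shift}
\beta_{i+l}(P',R')=\beta_i(P,R),\qquad \alpha_{j-l}(P',R')=\alpha_j(P,R).
\end{equation}
Note also that $\beta_i=\alpha_i=0$ for $i>d$.

\begin{lemma}\label{identity}
If $\sum_iP_i=\sum_jR_j$, then
\[
\sum_{i=1}^d\frac{\bar q_i}{\mu_0}\beta_i(P,R)=\sum_{j=1}^d\frac{\bar p_j}{\lambda_0}\alpha_j(P,R).
\]
\end{lemma}

\begin{proof}
For $0\le j\le d$, sum the equations (\ref{bal}) for $p_j,\dots,p_{d-1}$ and collect the coefficient of each $\lambda_k$. This gives
\[
\mu_0(1-\bar p_j)=\sum_{k=1}^{d-j}\lambda_k\,\bar q_{d+1-j-k}=\sum_{i=1}^{d-j}\bar q_i\,\lambda_{d+1-i-j}.
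\]
So the left-hand side in the lemma is $\sum_j(1-\bar p_j)R_j-\sum_i\bar q_iP_i$. By symmetry, the right-hand side is $\sum_i(1-\bar q_i)P_i-\sum_j\bar p_jR_j$.
\end{proof}

Two queues $d$ ticks apart can sit in the window in two positions. These correspond to the pairs of probability vectors
\[
r_-:=\big((p_i)_{i=0}^d,(q_{j-1})_{j=0}^d\big),\qquad
r_+:=\big((p_{i-1})_{i=0}^d,(q_j)_{j=0}^d\big).
\]
By (\ref{bal}), both solve the \emph{interior equations}
\begin{equation}\label{ie}
\beta_i(P,R)=\alpha_i(P,R)=0,\qquad 1\le i\le d,
\end{equation}
and in addition $\beta_0(r_-)=\alpha_0(r_+)=0$.

\begin{lemma}\label{rays}
Every real solution of (\ref{ie}) satisfies $(P,R)=(P_0/p_0)\,r_-+(R_0/q_0)\,r_+$.
\end{lemma}

\begin{proof}
After subtracting the right-hand side we may assume $P_0=R_0=0$. The vectors $(P_{i+1})_{i=0}^{d-1}$ and $(R_j)_{j=0}^{d-1}$ then satisfy all the equations (\ref{bal}), except possibly the one with left-hand side $\lambda_0R_0$. By Lemma \ref{perron} they satisfy that one too, and so form a multiple of $(p,q)$. The multiple is zero because $R_0=0$. Finally $\alpha_d=0$ gives $\lambda_0R_d=\mu_1P_0=0$.
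\end{proof}

The next lemma says that two long queues less than $d$ ticks apart both drain.

\begin{lemma}\label{drain}
There is $\ve_0>0$ with the following property. Let $k,l\ge0$ and $k+l\ge2$. Let $P$ and $R$ be probability vectors supported in $\{k,\dots,d-l\}$ and $\{l,\dots,d-k\}$, such that $\beta_i(P,R)=0$ for $i>k$ and $\alpha_j(P,R)=0$ for $j>l$. Then $\beta_k(P,R)\le-\ve_0$ and $\alpha_l(P,R)\le-\ve_0$.
\end{lemma}

\begin{proof}
By compactness and symmetry it is enough to prove $\beta_k<0$. By (\ref{shift}) we may assume $l=0$ and $k\ge2$. Lemma \ref{identity} then gives $\sum_{i=1}^k\bar q_i\beta_i=0$. For $i<k$ we have $P_i=0$, and hence $\beta_i\ge0$. If $\beta_k\ge0$, then every term vanishes and $(P,R)$ solves (\ref{ie}). Since $P_0=P_1=0$, Lemma \ref{rays} forces $P=0$, a contradiction.
\end{proof}

\subsection{Transformation of variables}

Let $\Lambda:=\max_{k\le d}(\lambda_k\vee\mu_k)$, and fix $\Gamma$ larger than $1+1/p_0$, $1+1/q_0$ and $(1+d\Lambda)/\ve_0$. Define
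\begin{equation}\label{GH}
G^n:=\sum_{i=1}^d\frac{\bar q_i}{\mu_0}x^n_i-\sum_{j=1}^d\frac{\bar p_j}{\lambda_0}y^n_j,\qquad
H^n:=\sum_{i=1}^d\Gamma^i(x^n_i+y^n_i)-\frac\Gamma u(G^n)^+-\frac\Gamma v(G^n)^- .
\end{equation}
When (\ref{int}) is substituted into $G^n$, the terms of order $\sqrt n$ cancel by Lemma \ref{identity}. So under (\ref{sub}),
\begin{equation}\label{G}
G^n\to G:=\sum_{i=1}^d\frac{\bar q_i}{\mu_0}M_i-\sum_{j=1}^d\frac{\bar p_j}{\lambda_0}N_j
\quad\text{locally uniformly.}
\end{equation}

If $G^n\ge0$, then $H^n$ is a linear form in the interior queues in which $x^n_1$ has coefficient zero and every other variable has coefficient at least one. If $G^n\le0$, the same holds with $y^n_1$ in place of $x^n_1$. Therefore $H^n$ vanishes when only $x^n_1$ or only $y^n_1$ is nonzero, and for a constant $c_1$,
\begin{equation}\label{Hbound}
\big|x^n_1-(G^n)^+/u\big|+\big|y^n_1-(G^n)^-/v\big|+\sum_{i=2}^d(x^n_i+y^n_i)\le c_1H^n .
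\end{equation}
We shall also use the implications
\begin{equation}\label{sign}
G^n>0\ \Rightarrow\ I^n\ge1,\ J^n\le d-1;\qquad
G^n<0\ \Rightarrow\ J^n\ge1,\ I^n\le d-1 .
\end{equation}

\subsection{Crushing $H^n$}

\begin{proposition}\label{crush}
Under (\ref{sub}), $H^n\to0$ locally uniformly, almost surely.
\end{proposition}

\begin{proof}
Fix a sample point at which (\ref{sub}) holds. Suppose that, along a subsequence, the first time $t_n$ at which $H^n\ge\delta$ is at most $T$, for some $\delta,T>0$. Since $H^n(0)\to0$ and the jumps of $H^n$ tend to zero, $H^n(t_n)\to\delta$. By (\ref{G}) and (\ref{Hbound}), the interior queues are bounded on $[0,t_n]$ uniformly in $n$.

By (\ref{int}) there is a constant $c_2$ such that, for each fixed $h$, the oscillation of $H^n$ on subintervals of $[0,T]$ of length at most $h/\sqrt n$ is at most $c_2h+o(1)$. Choose $h>0$ with $c_2h<\delta$. Then $t_n>h/\sqrt n$ for large $n$. Along a further subsequence, the functions
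\[
x^n_i(t_n+s/\sqrt n),\qquad y^n_i(t_n+s/\sqrt n),\qquad
\sqrt n\big[(P^n,R^n)(t_n+s/\sqrt n)-(P^n,R^n)(t_n)\big]
\]
of $s\in[-h,0]$, with $1\le i\le d$, converge uniformly to Lipschitz functions $\check x_i,\check y_i,(\check P,\check R)$. By (\ref{int}),
\[
\check x_i'=\beta_i(\check P',\check R'),\qquad \check y_i'=\alpha_i(\check P',\check R') .
\]
Form $\check G$ and $\check H$ as in (\ref{GH}). Then $\check G$ is constant and $0<\check H\le\delta=\check H(0)$.

Let $s\in(-h,0)$ be a point at which all these functions are differentiable. Let $k$ and $l$ be the largest indices with $\check x_k(s)>0$ and $\check y_l(s)>0$, taken to be zero if there is none. Since $\check H(s)>0$, we have $k+l\ge2$. For large $n$, at the times corresponding to a neighborhood of $s$, we have $I^n\ge k$, $J^n\ge l$ and $I^n+J^n\le d$. So $\check P'(s)$ and $\check R'(s)$ are probability vectors with the supports required in Lemma \ref{drain}. For $i>k$ the nonnegative function $\check x_i$ has a minimum at $s$, so $\check x_i'(s)=0$. Similarly $\check y_j'(s)=0$ for $j>l$. Lemma \ref{drain} therefore applies.

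The sum $\sum_i\Gamma^i\check x_i'(s)$ is zero if $k=0$. If $k\ge1$, it is at most $\Gamma^{k-1}(-\ve_0\Gamma+d\Lambda)\le-1$. The same holds for $\check y$ and $l$. Hence $\check H'\le-1$ almost everywhere, which gives $\check H(-h)\ge\delta+h$. This contradicts $\check H\le\delta$.
\end{proof}

\subsection{Convergence of $G^n$}

Put $T^n_-:=P^n_0/p_0$ and $T^n_+:=R^n_0/q_0$, and define
\begin{equation}\label{En}
E^n:=\sqrt n\,\big[(P^n,R^n)-T^n_-r_--T^n_+r_+\big].
\end{equation}

\begin{theorem}\label{interior}
Under (\ref{sub}), the following hold almost surely.
\begin{enumerate}
\item[(a)] Locally uniformly, $x^n_1\to G^+/u$, $y^n_1\to G^-/v$, and $x^n_i,y^n_i\to0$ for $2\le i\le d$. Also $E^n$ converges locally uniformly to a continuous process.
\item[(b)] The zero set of $G$ is Lebesgue null, and $(P,R)=T_-r_-+T_+r_+$ with $T_\pm:=\int_0^\cdot\ind_{\{\pm G>0\}}\dd t$.
\end{enumerate}
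Moreover, the process
\begin{equation}\label{xieta}
\begin{pmatrix}\xi\\ \eta\end{pmatrix}:=
\sum_{i=0}^{d-1}\int_0^\cdot\Big[\ind_{\{G>0\}}\big(e_i\,\dd M_{i+1}+f_i\,\dd N_i\big)
+\ind_{\{G\le0\}}\big(e_i\,\dd M_i+f_i\,\dd N_{i+1}\big)\Big]
\end{equation}
is a Brownian motion with drift $\nu$ and covariance matrix $\Sigma$, and $(G,\xi,\eta)$ solves (\ref{sde}).
\end{theorem}

\begin{proof}
The limits of the queues follow from (\ref{G}), (\ref{Hbound}) and Proposition \ref{crush}. By Lemma \ref{rays}, the linear map in the brackets of (\ref{En}) vanishes on the solutions of (\ref{ie}). It is therefore a linear function of $(\beta_i,\alpha_i)_{i=1}^d$. By (\ref{int}), $E^n$ is a fixed linear function of the processes $x^n_i-x^n_i(0)-M^n_i$ and $y^n_i-y^n_i(0)-N^n_i$, $1\le i\le d$. This proves (a).

Dividing (\ref{En}) by $\sqrt n$ gives $(P,R)=T_-r_-+T_+r_+$, where $T_\pm:=\lim T^n_\pm$ are nondecreasing and $T_+(t)+T_-(t)=t$. By (\ref{sign}), $T_\mp$ is constant on intervals where $\pm G>0$.

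In every state, $G^n$ jumps at a rate at least a constant times $n$. Indeed, a market sell order moves it if $I^n\ge1$, a market buy order moves it if $J^n\ge1$, and a limit buy order at tick $d$ moves it if $J^n=0$. Hence $\dd\langle G\rangle\ge c_3\,\dd t$ for some $c_3>0$. The occupation time formula gives $\int\ind_{\{G=0\}}\dd\langle G\rangle=0$, so the zero set is null. This proves (b).

By (b) and (\ref{qv}), at almost every time with $G\le0$ and for $0\le i\le d-1$, the process $M_i$ has variance rate $2\mu_0p_i$ and drift $(\widetilde\mA q-\widetilde\mu_0p)_i$. At such times $N_{i+1}$ has variance rate $2\lambda_0q_i$ and drift $(\widetilde\mB p-\widetilde\lambda_0q)_i$. When $G>0$, the same values belong to $M_{i+1}$ and $N_i$. L\'evy's theorem now identifies $(\xi,\eta)$.

Finally, $N_d$ has zero drift and variance rate on $\{G>0\}$, and so does $M_d$ on $\{G\le0\}$. Comparing (\ref{G}) with (\ref{uv}) and (\ref{xieta}) gives (\ref{sde}).
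\end{proof}

Every subsequence has a further subsequence for which (\ref{sub}) can be arranged. So the full sequence $E^n$ is $C$-tight.

\section{Bracketing and outer queues}\label{S5}

\subsection{Governing equation}

We treat the buy side. For $k\ge1$, let $a_k$ and $b_k$ be the numerator and denominator of $\kappa^L_k$ in (\ref{kappa}), and put $a_0=b_0=0$. For $k\ge0$, the linear form $\beta_{-k}$ takes the values $a_k$ at $r_-$ and $a_{k+1}$ at $r_+$. The form $\sum_i\theta_b(i+k)P_i$ takes the values $b_k$ and $b_{k+1}$. Substitute (\ref{En}) into (\ref{out}). For any constant $\kappa$, the process $z^n:=x^n_{-k}-\kappa$ satisfies
\begin{equation}\label{gov}
z^n=z^n(0)-\int_0^\cdot z^n\,\dd K^n_k
+\sqrt n\big[(a_k-\kappa b_k)T^n_-+(a_{k+1}-\kappa b_{k+1})T^n_+\big]+F^n+C^n_k .
\end{equation}
Here $F^n$ is $M^n_{-k}$ plus a linear function of $E^n$ whose coefficients do not depend on $n$. In particular $F^n$ is $C$-tight. All our estimates for (\ref{gov}) come from one pathwise fact.

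\begin{lemma}\label{voc}
Let $K$ be continuous and nondecreasing, let $w$ be c\`adl\`ag, and suppose $z=z(0)-\int_0^\cdot z\,\dd K+w$. For $s\le t$, the number $z(t)-e^{K(s)-K(t)}z(s)$ lies between the infimum and the supremum of $w(t)-w(r)$ over $r\in[s,t]$.
\end{lemma}

\begin{proof}
By variation of constants, this number equals
\[
e^{K(s)-K(t)}\big(w(t)-w(s)\big)+\int_s^t\big(w(t)-w(r)\big)e^{K(r)-K(t)}\,\dd K(r).
\]
The weights in this expression are nonnegative and have total mass one.
\end{proof}

\subsection{Boundedness in probability}

\begin{lemma}\label{bounded}
For all $k\ge0$ and $T>0$, the random variables $\sup_{[0,T]}|x^n_{-k}|$ are tight. The sequence $C^n_k$ is $C$-tight.
\end{lemma}

\begin{proof}
If $k=0$, take $\kappa=\kappa^L_1$, so that the term in square brackets in (\ref{gov}) is zero. If $k\ge1$, take $\kappa=\kappa^L_k\vee\kappa^L_{k+1}$, so that this term is nonincreasing, and recall that $x^n_{-k}\ge0$. In both cases Lemma \ref{voc} gives
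\begin{equation}\label{apriori}
|x^n_{-k}(t)|\le2\kappa+|x^n_{-k}(0)|+2\sup_{[0,t]}|F^n|+2\sup_{[0,t]}|C^n_k| .
\end{equation}
Let $\zeta$ be the first time at which $|x^n_{-k}|>m$. By (\ref{KC}) and Doob's inequality,
\[
\PP\Big\{\sup_{[0,T\wedge\zeta]}|C^n_k|>m/4\Big\}\le\frac{16T}{m}\max_{0\le i\le d}\theta_b(i+k).
\]
The other terms on the right of (\ref{apriori}) are tight. So $\sup_n\PP\{\zeta\le T\}\to0$ as $m\to\infty$. The second assertion now follows from (\ref{KC}).
\end{proof}

\subsection{Convergence of the free system}

Let $\cZ^n$ be the following collection of processes, with the product of the indicated topologies:
\begin{itemize}
\item $G^n$, the queues $x^n_i,y^n_i$ for $1\le i\le d$, and the products $G^nx^n_{-k}$, $G^ny^n_{-k}$ for $k\ge1$, in $J_1$;
\item $x^n_0$ and $y^n_0$, in $(D[0-,\infty),M_1)$;
\item $x^n_{-k}$ and $y^n_{-k}$ for $k\ge1$, in $L^1_{\rm loc}$.
\end{itemize}
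Let $\cZ$ be the same collection formed from (\ref{sde}) and (\ref{limit}), without stopping at $S$. Its $J_1$ components are continuous. The products serve to record that the outer queues converge uniformly on compact subsets of $\{G\ne0\}$.

\begin{theorem}\label{free}
We have $\cZ^n\Longrightarrow\cZ$.
\end{theorem}

\begin{proof}
By Lemma \ref{bounded}, we may include the cancellation martingales of both sides in (\ref{sub}). Then $F^n+C^n_k$ converges locally uniformly to a continuous process $w$, which depends on $k$ and $\kappa$. By (\ref{apriori}), $x^n_{-k}$ is bounded on compact intervals, uniformly in $n$. We show that $\cZ^n$ converges almost surely to the collection built from the triple $(G,\xi,\eta)$ of Theorem \ref{interior}. This suffices, because the law of that triple is unique.

\emph{Outer queues.} Let $k\ge1$, $G(t)<0$ and $t_n\to t$. Take $\kappa=\kappa^L_k$, and take $\delta>0$ so small that $G<0$ on $[t-\delta,t+\delta]$. For large $n$, (\ref{sign}) shows that $T^n_+$ is constant on this interval, and so is the term in square brackets in (\ref{gov}). Also $K^n_k(t_n)-K^n_k(t-\delta)\sim\sqrt n\,b_k\delta\to\infty$. Lemma \ref{voc} gives
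\[
\limsup_n|x^n_{-k}(t_n)-\kappa^L_k|\le\osc(w;[t-\delta,t+\delta]).
\]
Letting $\delta\downarrow0$, we get $x^n_{-k}(t_n)\to\kappa^L_k$. If instead $G(t)>0$, the same argument with $\kappa=\kappa^L_{k+1}$ gives $x^n_{-k}(t_n)\to\kappa^L_{k+1}$, and this holds for $k=0$ too. Since the queues are bounded and $\{G=0\}$ is null, the required convergence of $x^n_{-k}$ and $G^nx^n_{-k}$ follows for $k\ge1$.

\emph{The bracketing queue on negative excursions.} Now let $k=0$ and $\kappa=\kappa^L_1$, so that
\begin{equation}\label{gov0}
z^n=z^n(0)-\int_0^\cdot z^n\,\dd K^n_0+F^n+C^n_0,\qquad K^n_0=\sqrt n\,\theta_b(d)P^n_d .
\end{equation}
Suppose $G(t)<0$, and put $\ell:=g(t)$. By Lemma \ref{cycle}(b), $\ell$ is a limit of times at which $G>0$, necessarily from the left. In particular $\ell>0$. Let $0<\delta<\ell\wedge(t-\ell)$. Since $P_d=p_{d-1}T_+$, we have $K^n_0(\ell+\delta)-K^n_0(\ell-\delta)\to\infty$. Lemma \ref{voc} gives
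\begin{equation}\label{start}
\limsup_n|x^n_0(\ell+\delta)-\kappa^L_1|\le\osc(w;[\ell-\delta,\ell+\delta]).
\end{equation}
On $[\ell+\delta,t]$, for large $n$, the processes $P^n_d$ and $R^n_0$ are constant by (\ref{sign}), and $x^n_0$ has no cancellations. Translate the increment of $(P^n,R^n)$ over this interval by one tick, as in (\ref{shift}), and apply Lemma \ref{identity}. We find that the two processes
\[
\sum_{i=0}^{d-1}\frac{\bar q_{i+1}}{\mu_0}x^n_i-\sum_{j=1}^{d-1}\frac{\bar p_j}{\lambda_0}y^n_{j+1}
\qquad\text{and}\qquad
\sum_{i=0}^{d-1}\frac{\bar q_{i+1}}{\mu_0}M^n_i-\sum_{j=1}^{d-1}\frac{\bar p_j}{\lambda_0}N^n_{j+1}
\]
have equal increments over $[\ell+\delta,t]$. On this interval the first is $ux^n_0+o(1)$, by Theorem \ref{interior}(a). The increment of the second converges to $u(\xi(t)-\xi(\ell+\delta))$, by (\ref{xieta}). Combining this with (\ref{start}) and letting $\delta\downarrow0$, we obtain
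\[
x^n_0(t)\to\kappa^L_1+\xi(t)-\xi(g(t))=x_0(t).
\]

\emph{Convergence in $M_1$.} We now know that $x^n_0\to x_0$ on the dense set $[-1,0)\cup\{G\ne0\}$. Let $t_1\le t_2\le t_3$. By Lemma \ref{voc} and (\ref{gov0}), there are numbers $1\ge\rho_2\ge\rho_3\ge0$ such that
\[
|z^n(t_i)-\rho_iz^n(t_1)|\le\osc(F^n+C^n_0;[t_1,t_3]),\qquad i=2,3 .
\]
This remains true for negative times, where all the processes are constant. The point $\rho_2z^n(t_1)$ lies between $z^n(t_1)$ and $\rho_3z^n(t_1)$. So the distance from $z^n(t_2)$ to $[z^n(t_1),z^n(t_3)]$ is at most twice this oscillation, and (\ref{M1}) holds.
\end{proof}

\section{When a bracketing queue empties}\label{S6}

Let $S^n$ be the first time at which $x^n_0$ or $y^n_0$ is zero in the free system, and let $\Delta^n$ be the resulting move of the window.

\begin{lemma}\label{renew}
Suppose $\cZ^n\to\cZ$ almost surely. Then, almost surely, $S^n\to S$ and the stopped queues in the window converge in the topologies of (\ref{window}). On $\{S<\infty\}$ we have $\Delta^n=\Delta$ for large $n$, and the scaled book at time $S^n$ converges to $Z(S)$ at every tick. These books, seen from the new window, satisfy Assumption \ref{init}.
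\end{lemma}

\begin{proof}
We use Lemma \ref{cycle}(c). For $t<S$, the paths $x_0$ and $y_0$ are bounded away from zero on $[-1,t]$. Convergence in $M_1$ then gives $\liminf S^n\ge S$. This settles the case $S=\infty$.

Let $S<\infty$ and, say, $\Delta=-1$. Then $G(S)<0$, and every queue converges uniformly to a continuous limit in a neighborhood of $S$. Since $x_0$ takes negative values immediately after $S$, we have $S^n\to S$. So the book at time $S^n$ converges to $Z(S)$. In particular $y^n_0(S^n)\to\kappa^R_1>0$, and hence $\Delta^n=-1$ for large $n$. By (\ref{limit}),
\[
Z_{-1}(S)=\kappa^L_1>0,\qquad Z_0(S)=\dots=Z_{d-1}(S)=0,\qquad Z_d(S)=G(S)/v<0 .
\]
This is Assumption \ref{init} for the window $-1,\dots,d$.

The stopped interior queues converge uniformly. The stopped bracketing queues converge on a dense set, and stopping does not increase the supremum in (\ref{M1}).
\end{proof}

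\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Theorem \ref{free}, the Skorohod representation theorem and Lemma \ref{renew}.

For (ii), fix $T>0$ and put $S^n_0:=0$. Let $\cZ^n_m$ be the collection $\cZ^n$ for a free system started from the book at time $S^n_{m-1}$, seen from the window then in force. If $S^n_{m-1}\ge T$, or if that window is not bracketed, let $\cZ^n_m$ be an isolated cemetery point. By the strong Markov property, we may construct the $n$-th book by running these free systems in turn, each until its own renewal, with $\cZ^n_m$ depending on its predecessors only through its initial book and starting time. Define $\cZ_m$ in the same way from the $m$-th cycle of the limit, taking its values on $[-1,0)$ from the end of the preceding cycle. Let $S_m$ be the $m$-th renewal time of the limit. The cycle lengths are independent copies of $S$. So by Lemma \ref{cycle}(c), $S_m\to\infty$ and $\PP\{S_m=t\}=0$ for $0<t<\infty$.

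We claim that $(\cZ^n_1,\dots,\cZ^n_m)\Longrightarrow(\cZ_1,\dots,\cZ_m)$ for every $m$. The case $m=1$ is Theorem \ref{free}. Suppose the claim holds for $m$, and realize the convergence almost surely. By Lemma \ref{renew}, on $\{S_m>T\}$ both $\cZ_{m+1}$ and, for large $n$, $\cZ^n_{m+1}$ are the cemetery point. On $\{S_m<T\}$, the initial books of the next free systems satisfy Assumption \ref{init}, so Theorem \ref{free} applies to them. In both cases the conditional law of $\cZ^n_{m+1}$ converges to that of $\cZ_{m+1}$. Bounded convergence completes the induction.

Now realize $(\cZ^n_m)_{m\ge1}\to(\cZ_m)_{m\ge1}$ almost surely. The limit has finitely many renewals before $T$, at distinct times. By Lemma \ref{renew}, the renewal times converge, and for large $n$ the moves agree and all the windows are bracketed. So $\Pi^n\to\Pi^*$ in $J_1$ on $[0,T]$. Within each cycle every queue converges in $L^1_{\rm loc}$. Since translation is continuous in $L^1$, we get $\Qh^n_i\to Q^*_i$ in $L^1[0,T]$ for every $i$.

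Finally, $(\Pi^n(t),\Qh^n(t))\to(\Pi^*(t),Q^*(t))$ whenever $t<T$ is interior to a cycle and the process $G$ of that cycle is nonzero at the corresponding time. For fixed $t\in(0,T)$ this has probability one, by Lemma \ref{cycle}(b) and the independence of the cycles.
\end{proof}

\section{Unbalanced rates}\label{S7}

\begin{proof}[Proof of Theorem \ref{converse}]
We use the free system and the results of Section \ref{dynamics}. We may assume that (\ref{sub}) holds and that the left-hand side of (\ref{window}) converges almost surely. In this proof, $S$ and $x_i,y_i$, $0\le i\le d$, denote its limit. We may also assume $\PP\{S>0\}>0$.

Cancellations only decrease $|x^n_0|$, so $\E|x^n_0(t)|=O(\sqrt n)$ on compact time intervals. By (\ref{KC}), $C^n_0/\sqrt n\to0$ in probability, locally uniformly. Before $S$, the queues in the window converge boundedly and almost everywhere on compact intervals. Divide (\ref{int}), and (\ref{out}) with $k=0$, by $\sqrt n$ and pass to the limit. For almost every $t<S$, the derivatives $P',R'$ are probability vectors that solve (\ref{ie}), and
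\begin{equation}\label{pin}
\beta_0(P',R')=\theta_b(d)\,x_0\,P'_d,\qquad \alpha_0(P',R')=\theta_s(d)\,y_0\,R'_d .
\end{equation}

We first show that $P'$ and $R'$ are strictly positive at such a time. The equation $\beta_d=0$ reads $\mu_0P'_d=\lambda_1R'_0$. If $R'_0=0$, then $P'_d=0$, and (\ref{pin}) gives $\beta_0=0$. But then $p_i:=P'_i$ and $q_j:=R'_{j+1}$ are probability vectors solving (\ref{bal}), which is excluded. So $R'_0>0$ and $P'_d>0$, and by symmetry $P'_0>0$. By (\ref{ie}) and the positivity of $\lambda_2$, $\mu_1$ and $P'_0$,
\[
R'_j>0\ \Rightarrow\ P'_{d-1-j}>0\ \Rightarrow\ R'_{j+1}>0,\qquad 0\le j\le d-1 .
\]
Hence all coordinates are positive.

If $x_i(t)>0$ for some $i\ge1$ and $t<S$, then $I^n\ge1$ on a fixed interval for all large $n$. So $P_0$ is constant on that interval, which is impossible. The same applies to $y_i$. Thus the interior queues vanish on $[0,S)$.

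Consider the $2d$ linear forms in (\ref{ie}) on the space $\{\sum_iP_i=\sum_jR_j\}$, which has dimension $2d+1$. Suppose a nontrivial combination $\sum_{i=1}^d(\phi_i\beta_i+\psi_i\alpha_i)$ vanishes on this space. By (\ref{int}) and the preceding paragraph, $\sum_i(\phi_iM_i+\psi_iN_i)$ is then zero on $[0,S)$. By (\ref{qv}), its quadratic variation is at least $\sum_i(\phi_i^2\mu_0P_i+\psi_i^2\lambda_0R_i)$, which is positive on $(0,S)$. This is a contradiction.

The forms are therefore independent, and (\ref{ie}) has only one solution in probability vectors. So $(P',R')$ is a nonrandom constant. By (\ref{pin}) and right-continuity, so are $x_0$ and $y_0$ on $[0,S)$.
\end{proof}

\section{Statistics of the limit}\label{S8}

In this section the rates are balanced and $\nu=0$, as is the case when the rates do not depend on $n$. Under (\ref{old}), the laws of $\Delta$ and $S$ are expressed in \cite[Section~7.2]{ALSY} through double integrals of series of Bessel functions. The law of $\Delta$ and the mean of $S$ turn out to be elementary. Define
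\[
\omega:=\arccos\Big(\frac{-\Sigma_{12}}{\sigma_+\sigma_-}\Big),\qquad
\gamma_+:=\frac{v\sigma_-^2}{\kappa^R_1},\qquad \gamma_-:=\frac{u\sigma_+^2}{\kappa^L_1}.
\]
Then $0<\omega<\pi/2$ if $d\ge2$, and $\omega=\pi/2$ if $d=1$.

\begin{theorem}\label{stats}
Almost surely $S<\infty$, and
\[
\PP\{\Delta=\pm1\}=\frac{\gamma_\pm}{\gamma_++\gamma_-},\qquad
\E S=\frac{2\omega}{\sin2\omega}\cdot\frac{u\kappa^L_1+v\kappa^R_1}{\gamma_++\gamma_-},
\]
the mean being infinite when $d=1$. If $d\ge2$, then $\Pi^*(t)/t\to\E\Delta/\E S$ almost surely. If moreover $\gamma_+=\gamma_-$, then $T^{-1/2}\Pi^*(T\cdot)$ converges in law, as $T\to\infty$, to a driftless Brownian motion with variance $1/\E S$ per unit time.
\end{theorem}

\begin{proof}
Start a driftless Brownian motion with covariance matrix $\Sigma$ at a point $(x,y)$ of the open quadrant, and let $\zeta$ be its exit time. A linear map turns it into a standard Brownian motion in a wedge of angle $\omega$, with polar coordinates given by $x/\sigma_+=r\sin\varphi$ and $y/\sigma_-=r\sin(\omega-\varphi)$. Since $\varphi$ is bounded and harmonic, the second coordinate vanishes first with probability
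\begin{equation}\label{exit}
\frac\varphi\omega=\frac{\sigma_-\sin\omega}{\sigma_+\,\omega}\cdot\frac xy\,\big(1+o(1)\big)\qquad\text{as }x/y\to0 .
\end{equation}
The product of the two coordinates, plus $t\sigma_+\sigma_-\cos\omega$, is a martingale. If $\cos\omega>0$, stopping it at $\zeta\wedge t$ shows that $\E\zeta<\infty$. Whenever $\E\zeta<\infty$, the stopped motion has a square-integrable supremum, so we may stop at $\zeta$ itself. This gives
\begin{equation}\label{mean}
\E\zeta=\frac{xy}{\sigma_+\sigma_-\cos\omega},
\end{equation}
and it also shows that $\E\zeta=\infty$ when $\cos\omega=0$.

Let $\tau$ be the first time at which $|G|=\ve$, and let $\tau'$ be the next zero of $G$. Both are finite. Since $G$ is a martingale with variance rate bounded below, $\PP\{G(\tau)=\pm\ve\}=1/2$ and $\E\tau=O(\ve^2)$. By Doob's inequality,
\[
\E\sup_{[0,\tau]}\big(|x_0-\kappa^L_1|^2+|y_0-\kappa^R_1|^2\big)=O(\ve^2).
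\]
So outside an event of probability $O(\ve^{3/2})$, both differences stay below $\ve^{1/4}$ on $[0,\tau]$, and $S>\tau$. If $G(\tau)=\ve$, then on $[\tau,\tau')$ the pair $(x_1,y_0)$ is a Brownian motion as above, started at $(\ve/u,y_0(\tau))$. The case $G(\tau)=-\ve$ is symmetric. With $c:=(2uv\sigma_+\sigma_-)^{-1}$, formulas (\ref{exit}) and (\ref{mean}) give
\[
\PP\{S\le\tau',\ \Delta=\pm1\}=c\,\ve\,\frac{\sin\omega}{\omega}\,\gamma_\pm+o(\ve),\qquad
\E[S\wedge\tau']=c\,\ve\,\frac{u\kappa^L_1+v\kappa^R_1}{\cos\omega}+o(\ve),
\]
the last mean being infinite if $d=1$.

By Lemma \ref{cycle}(a), the cycle starts afresh at $\tau'$ on $\{S>\tau'\}$. Hence $S<\infty$ almost surely, and $\PP\{\Delta=\pm1\}$ and $\E S$ are obtained by dividing the two displayed quantities by $\PP\{S\le\tau'\}$. Letting $\ve\downarrow0$ gives the formulas.

The price is a random walk with steps distributed as $\Delta$, evaluated at the number of renewals. For $d\ge2$ that number is almost surely asymptotic to $t/\E S$. The remaining assertions follow from the strong law of large numbers, Donsker's theorem and a random time change.
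\end{proof}

\appendix
\section{Properties of the limiting cycle}\label{SA}

When $\nu=0$, the process $G$ is the two-speed Brownian motion of \cite{ALSY}, also known as oscillating Brownian motion \cite{KW}. We use Nakao's theorem \cite{Nakao}: pathwise uniqueness holds for a one-dimensional equation with bounded measurable coefficients whose diffusion coefficient is bounded below by a positive constant and has locally bounded variation.

\begin{lemma}\label{cycle}
\begin{enumerate}
\item[(a)] Equation (\ref{sde}) has a weak solution, and the law of $(G,\xi,\eta)$ is unique. After a finite stopping time at which $G=0$, the increments of this triple form a copy of it that is independent of the past.
\item[(b)] Almost surely, every zero of $G$ is a limit of times at which $G>0$, and also of times at which $G<0$. For $t>0$, $\PP\{G(t)=0\}=0$.
\item[(c)] Almost surely, $x_0$ and $y_0$ are c\`adl\`ag, $S>0$, and both paths are bounded away from zero on $[0,t]$ for every $t<S$. On $\{S<\infty\}$, almost surely, $\Delta\cdot G(S)>0$ and the path that vanishes at $S$ takes negative values immediately afterward. For $t<\infty$, $\PP\{S=t\}=0$.
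\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose matrices $U_\pm$ with $U_\pm U_\pm^\top=\Sigma$, such that the first row of $U_+$ is $(\sigma_+,0)$ and the second row of $U_-$ is $(-\sigma_-,0)$. By L\'evy's theorem, the relation
\[
\dd(\xi,\eta)^\top=\nu\,\dd t+\big(\ind_{\{G>0\}}U_++\ind_{\{G\le0\}}U_-\big)\dd W
\]
matches solutions of (\ref{sde}) with pairs $(G,W)$ in which $W$ is a standard planar Brownian motion and
\[
\dd G=u\,\ind_{\{G>0\}}(\nu_1\dd t+\sigma_+\dd W_1)+v\,\ind_{\{G\le0\}}(-\nu_2\dd t+\sigma_-\dd W_1),\qquad G(0)=0 .
\]
This equation has a weak solution, by a time change and Girsanov's theorem. By the theorems of Nakao and Yamada--Watanabe, $G$ is a fixed functional of $W_1$. So $(G,\xi,\eta)$ is a fixed functional of $W$, and (a) follows.

(b) By Girsanov's theorem we may take $\nu=0$. Then $G$ is a Brownian motion run with a bi-Lipschitz clock, and it inherits the first property from Brownian motion. Its zero set is Lebesgue null, and by scaling $\PP\{G(t)=0\}$ does not depend on $t>0$. So this probability is zero.

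(c) We treat $x_0$. We have $x_0=\kappa^L_1+\xi-\xi\circ g_+$, where $g_+(t):=\sup\{s\le t:G(s)\ge0\}$. The function $g_+$ is nondecreasing and right-continuous, and it jumps only at the right endpoints of negative excursions of $G$. So $x_0$ is c\`adl\`ag, starts at $\kappa^L_1>0$, and is continuous except at those endpoints. With the same facts for $y_0$, this gives $S>0$.

If $S<\infty$ and $x_0(S)\le0$, then $G(S)<0$. So $x_0$ has the increments of $\xi$ near $S$, and $x_0(S)=0$. By the strong Markov property of $\xi$, it takes negative values immediately afterward.

From a rational time at which $G<0$ until the next zero of $G$, the pair $(x_0,y_1)$ has the increments of $(\xi,\eta)$. A nondegenerate planar Brownian motion almost surely misses a given point. Hence no negative excursion ends with $x_0$ having left limit zero. Thus $x_0$ and its left limits are positive before $S$, which gives the lower bound. Since the increments of $\xi$ have no atoms, the same observation shows $\PP\{x_0(t)=0\}=0$. Together with its analogue for $y_0$, this gives $\PP\{S=t\}=0$.
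\end{proof}

\end{document}
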